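# Beyond Coxeter cubes: flag hyperbolic Coxeter polytopes have dimension at most 10

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *Coxeter polytope* is a finite-volume polytope in $\mathbb H^n$ with dihedral angles of the form $\pi/m$. Its combinatorics is that of its closure in the Klein model, so ideal vertices count as faces. We call it *flag* if it is simple and every set of pairwise intersecting facets has a common point. Cubes are flag. Compact flag polytopes are also called *3-free*.

**Known results.** Jacquemet and Tschantz [JT] classified the Coxeter $n$-cubes by computer and showed that there are none for $n\ge6$. Later work weakened the hypothesis in two directions.

- For compact flag polytopes, Burcroff [Bu] proved $n\le13$ and Alexandrov [Al] proved $n\le12$. The latter is the best bound recorded in the recent paper [GZ].
- Alexandrov [Al] proved that a compact Coxeter polytope that is a product of at least four simplices is a cube.

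With no combinatorial hypothesis, Kolpakov [K1] obtains $n\le17$ in the compact case and $n\le57$ in finite volume, after the bound $81$ of [GZ]. I know of no smaller published bound for noncompact flag polytopes.

**New results.** The main theorem lowers Alexandrov's bound by two and removes compactness.

**Theorem 1.** *Every flag Coxeter polytope in $\mathbb H^n$, compact or not, has $n\le10$.*

Equivalently, the diagram of every simple Coxeter polytope of dimension at least $11$ contains a Lannér subdiagram of order $3$, $4$ or $5$. I do not claim that $10$ is sharp. The largest flag examples I know have dimension $5$.

The second theorem extends the nonexistence part of [JT] from products of segments to arbitrary products. The Coxeter $5$-cubes show that it is sharp.

**Theorem 2.** *No Coxeter polytope is combinatorially a product of six or more polytopes of positive dimension.*

**Method.** Kolpakov [K1, §2.2] takes a vertex farthest from an interior point and splits a tangent vector of norm less than $1$ among the components of the vertex diagram. See also [K2]. We use that framework, but weight each vertex by a power of its Gram determinant. Flagness then gives a lower bound for each component, and a suitable weight handles the cusps.

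The proof of Theorem 1 uses no computer enumeration. All decimals are exact, and each numerical inequality is an evaluation of an explicit elementary function.

## 2. Preliminaries and the proof of Theorem 2

We work in $\mathbb R^{n,1}$ and identify each facet of a Coxeter polytope $P$ with its outward unit normal. We use the lists of elliptic, parabolic and Lannér diagrams, and these standard facts [V].

- The faces meeting $\mathbb H^n$ of codimension $k$ correspond to the elliptic subdiagrams of order $k$. At an ideal vertex of a simple $P$, the $n$ facets form a connected parabolic diagram.
- The facets of a connected parabolic subdiagram share an ideal vertex. Hence a minimal set of facets with empty intersection is a Lannér diagram, and its span contains a timelike vector.
- If $P$ is simple and $n\ge3$, then for distinct facets $-\langle a,b\rangle$ equals $\cos(\pi/m)$ if they meet and exceeds $1$ otherwise. So it is $0$, $1/2$, or at least $1/\sqrt2$.
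- The inverse Gram matrix of an elliptic diagram is entrywise nonnegative. Its diagonal entries are at least $1$, and do not decrease when nodes are added or labels are increased.

If $\langle a,b\rangle<-1$, then $a+b$ is timelike. Two timelike vectors are never orthogonal.

The next lemma also follows from the enumeration in [JT]. We give a direct proof.

**Lemma 3.** *$P$ does not have six disjoint pairs of facets $\{a_i,b_i\}$ with $\langle a_i,b_i\rangle<-1$ such that every choice of one facet from each pair is elliptic.*

*Proof.* Any two pairs are joined in the diagram. Keep exactly one edge between each two pairs, obtaining a graph $G$. A subgraph using at most one node of each pair has no cycle, no node of degree $4$, and no two adjacent nodes of degree $3$.

The degrees in a pair sum to $5$. So each pair consists of a *big* node $z$ of degree $3$ and a node $z'$ of degree $2$. The big nodes induce a forest $F$, which has an edge because $18>12$.

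Let $xy$ be an edge of $F$. The two other neighbours of $x$ and the two other neighbours of $y$ cannot lie in four distinct pairs. So some pair contains a neighbour of each, and these neighbours differ because there is no triangle. After possibly exchanging $x$ and $y$, we have edges $xz$ and $yz'$ with $z$ big. Choose such a $z$ and put $f(xy)=xz$.

We cannot have $f(xz)=xy$, since then both $yz'$ and $zy'$ would be in $G$. So $f$ has a periodic orbit of length at least $3$. Consecutive edges of the orbit are adjacent and $F$ is a forest, so they all share a node $x$. Thus $x$ has big neighbours $y_1,y_2,y_3$, with $y_i$ joined to $y_{i+1}'$ (indices mod $3$).

The third neighbour of each $y_i$ lies in one of the two remaining pairs. By cyclic symmetry, assume that the third neighbours $p$ of $y_1$ and $q$ of $y_2$ lie in the same pair. To avoid a $4$-cycle through $x$, we need $p\ne q$, and $y_3$ must be joined to neither. So $y_3'$ is joined to $p$ or $q$. This gives the forbidden cycle $x\,y_1\,p\,y_3'\,y_2$ or $y_2\,q\,y_3'$. ∎

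**Proof of Theorem 2.** Group the factors so that $P\cong P_1\times\dots\times P_6$. If $n=6$, then $P$ is a cube, which [JT] excludes. Let $n\ge7$.

A vertex of $P_i$ times the other factors is a face meeting $\mathbb H^n$. So each $P_i$ is simple, and hence so is $P$. Choose a Lannér diagram $L_i$ among the facets coming from $P_i$. Any two $L_i$ are joined. By Lemma 3 we may assume $|L_1|\ge3$.

We count the nodes that can be attached to $L_1$, as in [Al]. For $i=2,\dots,6$ choose $z_i\in L_i$ joined to $L_1$. Any proper subset of $L_1$, together with the five $z_i$, is elliptic or is connected parabolic of order $n\ge7$. In such a diagram all degrees are at most $3$, the ends of an edge with label at least $4$ have degree at most $2$, and a component with a label $5$ has at most four nodes. By Lannér's list, $L_1$ has a label at least $4$, and there are three cases.

- If $|L_1|=3$, at most $1+1+2$ of the $z_i$ are joined to it.
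- If $L_1$ is a cycle of order $4$ or $5$, at most $3$ are.
- Otherwise $L_1$ is $H_3$ or $H_4$ with one more node, and at most $1+2$ are.

Each count is less than $5$, a contradiction. ∎

## 3. An extremal vertex

From now on, suppose that $P$ is flag and $n\ge11$. Fix an interior point $O$. Write $\Delta(U)$ for the Gram determinant of a set $U$ of facets.

Let $v$ be a vertex with facets $a_1,\dots,a_n$. Put $\Delta_v=\Delta(\{a_1,\dots,a_n\})$ and $U_i=\{a_j:j\ne i\}$. If $v$ is finite, set
$$M_v=\Delta_v^{3/14}.$$
If $v$ is ideal, its diagram has type $\tilde A$, $\tilde B$, $\tilde C$ or $\tilde D$. The kernel of its Gram matrix is spanned, respectively, by
$$\nu=(1,\dots,1),\quad(1,1,2,\dots,2,\sqrt2),\quad(\sqrt2,2,\dots,2,\sqrt2),\quad(1,1,2,\dots,2,1,1).$$
The adjugate matrix is proportional to $\nu\nu^T$, so we may set, independently of $i$,
$$M_v=\tfrac57\bigl(\Delta(U_i)/\nu_i^2\bigr)^{3/14}.$$

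**Fix a vertex $v$ maximizing**
$$\Psi(v)=|\det(a_1,\dots,a_n,O)|/M_v .$$
For finite $v$ this equals $\Delta_v^{2/7}\cosh d(O,v)$.

Let $v_i$ be the other end of the edge defined by $U_i$, and let $b_i$ be the remaining facet at $v_i$. Put $w_{ij}=-\langle b_i,a_j\rangle\ge0$. The facets $a_i$ and $b_i$ are disjoint, since otherwise $n+1$ facets would have a common point. Hence
$$w_{ii}>1 .$$

For a fixed $i$, a bar denotes orthogonal projection to the Lorentz plane $\Pi=U_i^\perp$. Put
$$\delta_i=\langle\bar b_i,\bar b_i\rangle=\frac{\Delta_{v_i}}{\Delta(U_i)}\in[0,1],\qquad \mu_i=\frac{M_v}{\Delta(U_i)^{3/14}},\qquad\mu_i'=\frac{M_{v_i}}{\Delta(U_i)^{3/14}} .$$
Thus $\mu_i'=\delta_i^{3/14}$ if $v_i$ is finite. If $v_i$ is ideal, then $\delta_i=0$ and $\mu_i'=\frac57\nu(b_i)^{-3/7}$, where $\nu(b_i)$ is the entry of $b_i$ in the kernel vector at $v_i$. The inequality $\Psi(v_i)\le\Psi(v)$ reads
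$$\frac{|\det_\Pi(\bar b_i,\bar O)|}{|\det_\Pi(\bar a_i,\bar O)|}\le\frac{\mu_i'}{\mu_i}.\tag{1}$$

**Lemma 4.** *The vertex $v$ is finite.*

*Proof.* Suppose that $v$ is ideal. Then $\bar a_i=\nu_i^{-1}\sum_j\nu_ja_j$ is null, and
$$\sigma:=-\langle\bar a_i,b_i\rangle=\nu_i^{-1}\sum_j\nu_jw_{ij}>1.$$
Let $N\in\Pi$ be the null vector with $\langle N,\bar a_i\rangle=-1$. Then $\bar b_i=\sigma N-\frac{\delta_i}{2\sigma}\bar a_i$. Also $\bar O=hN+h'\bar a_i$, where $h=-\langle O,\bar a_i\rangle>0$ and $2hh'=1+|O-\bar O|^2$.

Put $\rho_i=|O-\bar O|/h$. The left side of (1) equals $\sigma h'/h+\delta_i/(2\sigma)$, which exceeds $(\sigma\rho_i^2+\delta_i/\sigma)/2$. Whether $v_i$ is finite or ideal, $\mu_i'\le(11+3\delta_i)/14$. Therefore
$$5\nu_i^{-3/7}\bigl(\sigma\rho_i^2+\delta_i/\sigma\bigr)<11+3\delta_i .\tag{2}$$
When $\rho_i\ge1$, the left side is increasing in $\sigma\ge1$.

Place $v$ at infinity in the upper half-space, with $O=(o,t)$. The walls $a_j$ bound a Euclidean simplex with vertices $Q_j$. We have $|O-\bar O|=|o-Q_i|/t$. The function $\sum_j\nu_j\operatorname{dist}(\cdot,a_j)$ is constant on the simplex, so $ht$ is the altitude from $Q_i$. Hence $\rho_i$ is $|o-Q_i|$ divided by that altitude.

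*Types $\tilde B,\tilde C,\tilde D$.* In standard coordinates on $\mathbb R^{n-1}$, for $2\le j\le n-3$, the point $Q_j=(\frac12,\dots,\frac12,0,\dots,0)$ with $j$ nonzero entries is the vertex opposite the wall $x_j=x_{j+1}$. It has $\nu_j=2$ and squared altitude $1/8$. Since $|Q_2-Q_{n-3}|^2\ge3/2$, one of these two vertices has $\rho_i^2\ge3$. As $5\cdot2^{-3/7}>11/3$, this contradicts (2).

*Type $\tilde A$.* Scale so that the squared altitudes are $1/2$. Then $|Q_i-Q_j|^2=d(n-d)/n$, where $d=|i-j|$. The mean of $|o-Q_i|^2$ is at least
$$\frac1{2n^2}\sum_{i,j}|Q_i-Q_j|^2=\frac{n^2-1}{12n}.$$
So some $\rho_i^2\ge20/11$. If $b_i\perp U_i$, then $\delta_i=1$ and the left side of (2) is at least $155/11>14$. Otherwise $\sigma\ge3/2$, and it is at least $150/11+10\delta_i/3$. Both contradict (2). ∎

## 4. Inequalities along the edges

Let $T$ be the elliptic diagram of $v$. Let $\omega_1,\dots,\omega_n$ be the basis of $v^\perp$ dual to $a_1,\dots,a_n$, and put $C_i=|\omega_i|^2$. Write
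$$O=\cosh d(O,v)\,(v-u),\qquad u=\sum_i y_ia_i,\qquad\tau_i=y_i/\sqrt{C_i}.$$
Then $|u|<1$. Also $y_i=\langle u,\omega_i\rangle\ge0$, because $\langle u,a_j\rangle>0$ for all $j$. For a component $K$ of $T$, put $E(K)=|\sum_{i\in K}y_ia_i|^2$. Then $E(K)\ge\tau_i^2$ for $i\in K$, and
$$\sum_KE(K)=|u|^2<1.\tag{3}$$
We will contradict (3).

Write $b_i=s_iv-x_i$, where $s_i>0$ and $x_i=\sum_jw_{ij}\omega_j$. Put $X_i=\langle x_i,\omega_i\rangle/\sqrt{C_i}$. In the basis $v,\ \omega_i/\sqrt{C_i}$ of $\Pi$,
$$\bar a_i=(0,C_i^{-1/2}),\qquad\bar b_i=(s_i,-X_i),\qquad\bar O\propto(1,-\tau_i).$$
Moreover $\mu_i=C_i^{-3/14}$. So $w_{ii}>1$ and (1) give
$$X_i^2=s_i^2+\delta_i,\qquad X_i>\sqrt{C_i},\qquad X_i-\tau_is_i\le\mu_i'\,C_i^{-2/7}.\tag{4}$$
If $i$ is an isolated node of $T$, then $\omega_i=a_i$, $C_i=1$ and
$$\delta_i=1-\Bigl|\sum_{j\ne i}w_{ij}\omega_j\Bigr|^2.\tag{5}$$

For $0<\tau<1$ define
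$$\Lambda(\tau)=\max_{0\le r\le1}\frac{(1-r^2)^{3/8}}{(1-\tau r)^{7/4}} .$$
Differentiation shows that the maximum is attained at $r=(\sqrt{9+112\tau^2}-3)/(8\tau)$. The function $\Lambda$ increases from $1$ to $\infty$, and $\Lambda(1/\sqrt7)=4/3$.

**Lemma 5.** *Fix a node $i$ and omit the index.*

(a) *If $v_i$ is finite, then*
$$\tau\ge0.828-\frac{0.468}{s\sqrt C}\qquad\text{and}\qquad\tau\ge0.9-\frac4{7s\sqrt C}.$$
*If moreover $i$ is isolated, then $\tau\ge0.56-0.26/s$.*

(b) *Let $v_i$ be ideal. Then $s>1$. If $i$ is not isolated, then $\tau\ge1-\frac12C^{-11/14}$. If $i$ is isolated, then $\tau\ge2/7$, and $\tau\ge0.46$ unless $U_i$ is connected.*

(c) *If $i$ is not isolated, then $\tau\ge\Lambda^{-1}(C)$.*

*Proof.* (a) For $\lambda>0$ and $\delta\ge0$, the weighted AM–GM inequality gives
$$\delta^{3/14}C^{-2/7}\le\tfrac37\lambda\sqrt\delta+\tfrac47\lambda^{-3/4}C^{-1/2}.$$
Taking $\frac37\lambda=0.56$ yields
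$$\delta^{3/14}C^{-2/7}\le0.56\sqrt\delta+0.468\,C^{-1/2}.\tag{6}$$
By Cauchy–Schwarz, $X\ge0.828s+0.56\sqrt\delta$. With (4) and (6) this gives the first bound. For the second, take $\lambda=1$ and use $X\ge0.9s+\frac37\sqrt\delta$. For the third, use (6) and $X\ge0.56(s+\sqrt\delta)+0.208$, which follows from $s+\sqrt\delta\le\sqrt2X$ and $X\ge1$.

(b) Here $s=X>1$ and $1-\tau\le\mu'C^{-2/7}/s$. Put $\nu=\nu(b_i)\in\{1,\sqrt2,2\}$. The vector $\bar b_i$ is $b_i$ plus a combination of $U_i$ with all coefficients at least $1/\nu$. So if $i$ is not isolated,
$$s/\sqrt C=-\langle\bar b_i,a_i\rangle\ge1+1/(2\nu).$$
For each of the three values of $\nu$ we have $\frac57\nu^{-3/7}\le\frac12\bigl(1+\frac1{2\nu}\bigr)$, which gives the bound. If $i$ is isolated, then $\tau\ge1-\frac57\nu^{-3/7}$, and $\nu=2$ unless $U_i$ is connected.

(c) It suffices to find $r\in[0,1]$ with $1-\tau r\le(1-r^2)^{3/14}C^{-4/7}$. If $v_i$ is finite, take $r=s/X$. Then (4) gives
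$$1-\tau r\le(1-r^2)^{3/14}X^{-4/7}C^{-2/7},$$
and $X>\sqrt C$. If $v_i$ is ideal, take $r^2=1-1/(2C)$, so that $1-r\le0.3/C$. By (b),
$$1-\tau r\le(1-\tau)+(1-r)\le0.8\,C^{-11/14}<2^{-3/14}C^{-11/14},$$
as required. ∎

## 5. Large components

Call a component of $T$, and each of its nodes, *small* if the component is $A_1$ or $A_2$, and *large* otherwise. Define $R(m)=0.118m$ for $0\le m\le6$, and
$$R(7)=0.79,\quad R(8)=0.868,\quad R(9)=0.93,\quad R(10)=0.976,\quad R(m)=1\ \ (m\ge11).$$
This sequence is nondecreasing and concave, hence subadditive.

**Lemma 6.** *A large component $K$ with $m$ nodes has $E(K)\ge R(m)$.*

*Proof.* Suppose that $y_0=z_0=0$, that $y_j\ge z_j$ for $j\le t$, and that the differences $d_j=z_j-z_{j-1}$ are nonnegative and nonincreasing. Summation by parts gives $\sum d_j(y_j-y_{j-1})\ge\sum d_j^2$. By Cauchy–Schwarz,
$$\sum_{j=1}^t(y_j-y_{j-1})^2\ge\sum_{j=1}^td_j^2.\tag{7}$$
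Every $z_j$ listed below satisfies $\Lambda(z_j/\sqrt{C_j})\le C_j$, so $y_j\ge z_j$ by Lemma 5(c).

*Type $A_m$.* Here $C_j=2j(m+1-j)/(m+1)$. With $y_0=y_{m+1}=0$,
$$E(K)=\tfrac12\sum_{j=1}^{m+1}(y_j-y_{j-1})^2.$$
Applying (7) from both ends gives the following table. The last row needs checking only for $m=11$, since $C_j$ increases with $m$.

| $m$ | $z_1,z_2,\dots$ | lower bound for $E(A_m)$ |
|---|---|---|
| 3 | 0.54, 0.81 | 0.3645 |
| 4 | 0.60, 0.98 | 0.5044 |
| 5 | 0.64, 1.08 | 0.6032 |
| 6 | 0.66, 1.15, 1.34 | 0.7118 |
| 7 | 0.68, 1.20, 1.44 | 0.7904 |
| 8 | 0.70, 1.24, 1.51, 1.63 | 0.8689 |
| 9 | 0.71, 1.27, 1.57, 1.72 | 0.9302 |
| 10 | 0.72, 1.29, 1.61, 1.80, 1.88 | 0.9882 |
| $\ge11$ | 0.72, 1.31, 1.64, 1.85 | 1.0195 |

*Types $B_m$ and $D_m$.* Put $t=m-1$ and $t=m-2$ respectively. In standard orthonormal coordinates, $\omega_j=\sqrt2(\varepsilon_1+\dots+\varepsilon_j)$ for $j\le t$. So $C_j=2j$ and $E(K)\ge\frac12\sum_{j\le t}(y_j-y_{j-1})^2$. Now (7) gives:

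| $t$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $z_t$ | 0.81 | 1.51 | 2.01 | 2.42 | 2.78 | 3.09 | 3.39 | 3.66 | 3.91 |
| $E(K)\ge$ | 0.328 | 0.573 | 0.698 | 0.782 | 0.846 | 0.894 | 0.939 | 0.976 | 1.007 |

The last bound also holds for $t>9$.

*Other types.* Use $E(K)\ge\Lambda^{-1}(C_j)^2$ for a single node.

- For $I_2(p)$ with $p\ge4$, we have $C_j\ge2$, so $E\ge0.328$.
- For $H_3,H_4,F_4$, some $C_j\ge4$, so $E\ge0.57$.
- For $E_6,E_7$, some $C_j\ge12$, so $E\ge0.795$.
- For $E_8$, some $C_j=60>\Lambda(0.94)$, so $E\ge0.88$. ∎

## 6. Small components

Define the *cost* of a small node by $e_i=\tau_i^2$ if it is isolated, and $e_i=\frac12y_i^2=\frac23\tau_i^2$ if it lies in an $A_2$. Since $y^2+y'^2-yy'\ge\frac12(y^2+y'^2)$, each small component has $E(K)\ge\sum_{i\in K}e_i$.

Call a node *short* if $s_i<1$. For a short node, $v_i$ is finite by Lemma 5(b).

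**Lemma 7.** *At most five nodes are short. Every node of an $A_2$ costs at least $0.095$. If there are at least two small nodes, then every small node that is not short costs at least $0.118$.*

*Proof.* For distinct short nodes $i,j$,
$$-\langle b_i,b_j\rangle=s_is_j-\langle x_i,x_j\rangle<1,$$
so $b_i$ and $b_j$ meet. They are distinct, since $b_i$ meets $a_j$ and $b_j$ does not. Suppose there are six short nodes. Then any choice of one facet from each pair $\{a_i,b_i\}$ is pairwise intersecting. By flagness it defines a face of dimension $n-6>0$, so it is elliptic. This contradicts Lemma 3.

In an $A_2$ we have $C_i=4/3$, so Lemma 5(c) gives $e_i\ge2/21>0.095$.

Let $s_i\ge1$. If $v_i$ is finite, Lemma 5(a) gives $\tau_i\ge0.36$ for an isolated node and $\tau_i\ge0.422$ in an $A_2$. Both give $e_i\ge0.118$. If $v_i$ is ideal, Lemma 5(b) gives larger bounds. Indeed, an isolated node with $U_i$ connected would be the only small node. ∎

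Let $k$ be isolated and $i\ne k$, and put $w'=-\langle b_k,b_i\rangle$. The timelike vectors $a_k+b_k$ and $a_i+b_i$ are not orthogonal, so $w'+w_{ki}+w_{ik}>0$. Hence
$$s_ks_i=w'+\langle x_k,x_i\rangle\ \ge\ w'+w_{ki}+w_{ik}+\sum_{j\ne k,i}w_{kj}w_{ij}\ \ge\ \tfrac12.\tag{8}$$

**Lemma 8.** *Let $k,l$ be distinct short isolated nodes. Then $e_k+e_l\ge0.073$. Moreover $e_k+e_l\ge0.147$ if $s_ks_l\ge1/\sqrt2$, or if $w_{kl}=w_{lk}=0$.*

*Proof.* We start with an elementary estimate. Suppose that $\tau,\tau'\ge0$, $\tau\ge A-a/s$, $\tau'\ge A-a/s'$ and $ss'\ge B$, where $g=a/(A\sqrt B)\in[\frac12,1]$. Then
$$\tau^2+\tau'^2\ge2A^2(1-g)^2.$$
To see this, put $p=1-\tau/A$ and $q=1-\tau'/A$. The claim is clear if $p\le0$, if $q\le0$, or if $p+q\le2g$. Otherwise $pq\le g^2$ and $p+q>2g\ge1$, so
$$(1-p)^2+(1-q)^2=(p+q-1)^2+1-2pq\ge2(1-g)^2.$$

By Lemma 5(a), this applies with $(A,a,B)=(0.56,\,0.26,\,\frac12)$ and gives $0.073$. If $s_ks_l\ge1/\sqrt2$, it applies with $(0.828,\,0.468,\,1/\sqrt2)$ and gives $0.147$.

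Now let $w_{kl}=w_{lk}=0$. The facets $b_k$, $b_l$ and $a_j$ $(j\ne k,l)$ meet pairwise, so they define a vertex $v^*$. Project orthogonally to the span of $v,a_k,a_l$. In this basis $b_k$ and $b_l$ become $(s_k,-X_k,0)$ and $(s_l,0,-X_l)$, and $O$ becomes a multiple of $(1,-\tau_k,-\tau_l)$. So $\Psi(v^*)\le\Psi(v)$ gives
$$X_kX_l-\tau_ks_kX_l-\tau_ls_lX_k\le M_{v^*}/M_v.$$
Put
$$m=s_ks_l\ge\tfrac12,\qquad\eta=\delta_k\delta_l-m^2=\Delta_{v^*}/\Delta_v\ge0,\qquad X=X_kX_l,\qquad S^2=s_k^2X_l^2+s_l^2X_k^2 .$$
Then $X^2=S^2+\eta$. Cauchy–Schwarz gives
$$S\sqrt{e_k+e_l}\ge X-M_{v^*}/M_v,\qquad X\ge m+\sqrt{\eta+m^2}\ge0.8+0.8\sqrt\eta .$$

If $v^*$ is finite, then $M_{v^*}/M_v=\eta^{3/14}$. By (6),
$$X\ge0.4\,(0.96S+0.28\sqrt\eta)+0.6\,(0.8+0.8\sqrt\eta)\ge0.384S+\eta^{3/14}.$$

If $v^*$ is ideal, then $\eta=0$ and $S=X\ge2m$. We may assume $\delta_k\le m$. Computing $M_{v^*}$ by deleting $b_l$ gives $M_{v^*}/M_v\le\frac57m^{3/14}$. So
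$$\sqrt{e_k+e_l}\ge1-\tfrac57\,2^{-3/14}>0.384.$$

In both cases $e_k+e_l\ge0.384^2>0.147$. ∎

**Lemma 9.** *Any $2$, $3$, $4$, $5$ short isolated nodes have total cost at least $0.073$, $0.109$, $0.22$, $0.293$ respectively. If the small nodes are exactly three short isolated nodes, their total cost is at least $0.138$.*

*Proof.* The first two bounds follow from Lemma 8 by summing over pairs.

Call a pair *cheap* if its cost is less than $0.147$, and write $k\to l$ if $k\ne l$ and $w_{kl}>0$. By Lemma 8 and (8), a cheap pair $\{k,l\}$ has these properties:

- $s_ks_l<1/\sqrt2$;
- it carries exactly one arrow, of weight $1/2$;
- there is no $j$ with $k\to j$ and $l\to j$.

If all pairs among four nodes were cheap, two of the six arrows would have the same head, which is impossible. So, ordering the costs increasingly, $e_1+e_2\ge0.073$ and $e_3+e_4\ge0.147$. A fifth node has $e_5\ge e_4\ge0.0735$. This gives the next two bounds.

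For the last claim we may assume that all three pairs are cheap. The arrows then form a directed triangle. Every large node has $C_j\ge3/2$. So by (5), each of the three nodes has $\delta=3/4$ or $\delta\le3/8$.

If $\delta\le3/8$, then $s^2\ge5/8$, and Lemma 5(a) gives $\tau\ge0.23$. If $\delta=3/4$, then (4) gives
$$\tau\ge\bigl(\sqrt{s^2+3/4}-0.9403\bigr)/s,$$
which is increasing in $s$. So in either case $\tau\ge0.23$ when $s\ge1/\sqrt2$, and $\tau\ge0.18$ when $s\ge0.59$.

Order the nodes so that $s_1\le s_2\le s_3$. From $s_1s_2\ge1/2$ and $s_2s_3<1/\sqrt2$ we get $s_2\ge1/\sqrt2$ and $s_1>2^{-3/4}>0.59$. The total cost is at least $2(0.23)^2+(0.18)^2>0.138$. ∎

## 7. Proof of Theorem 1

Let $\ell$ be the number of small nodes. By Lemma 6 and subadditivity, the large components contribute at least $R(n-\ell)$ to (3). For $\ell=0$ this is already a contradiction.

**Case $\ell\ge2$.** Let $k\le5$ be the number of short isolated nodes. Lemma 9 bounds their total cost, and we use the bound $0$ if $k\le1$. By Lemma 7, every other small node costs at least $0.095$.

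- If $\ell=2$, the cost is at least $0.073$, and $0.073+R(9)>1$.
- If $\ell=3$, the cost is at least $0.138$, and $0.138+R(8)>1$.
- If $\ell=4$, the cost is at least $0.22$, and $0.22+R(7)>1$. For $k=3$ we use that the fourth node is isolated and not short, so it costs at least $0.118$.
- If $\ell\ge5$, choose five small nodes that include all the short small nodes. For $k\le1$ and $k=2,3,4,5$ they cost at least $0.38$, $0.358$, $0.299$, $0.315$, $0.293$ respectively. Each remaining small node costs at least $0.118$. The sum in (3) is therefore at least
$$0.293+0.118(\ell-5)+R(n-\ell)\ge0.293+R(6)>1.$$

**Case $\ell=1$.** Let $k$ denote the isolated node. Since $R(a)+R(10-a)>1$ for $2\le a\le8$, the bounds of Section 5 leave only $n=11$ with a single large component $K$. Either $K=A_{10}$ and $E(K)\ge0.988$, or $K=D_{10}$ and $E(K)\ge0.976$. So (3) forces $\tau_k^2<0.024$.

By Lemma 5(b), $v_k$ is finite. All nodes of $K$ have $C_j\ge20/11$. If $b_k$ were joined to $K$, then (4) and (5) would give $s_k^2\ge5/11$, and Lemma 5(a) would give $\tau_k^2>0.03$. Hence $\delta_k=1$, and by (4),
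$$\tau_k\ge\bigl(\sqrt{s_k^2+1}-1\bigr)/s_k .$$
This forces $s_k<1/3$. By (8), $s_i\ge1/(2s_k)$ for all $i\in K$. We now bound $y_1$ using the second inequality of Lemma 5(a) if $v_1$ is finite, and Lemma 5(b) if it is ideal.

- Suppose $s_k<1/4$. Then $s_i>2$ for all $i\in K$. For $A_{10}$ this gives $y_1,y_{10}\ge0.92$, and for $D_{10}$ it gives $y_1\ge0.98$. Using these values as $z_1$ in (7) gives $E(K)>1$.
- Suppose $1/4\le s_k<1/3$. Then $\tau_k^2>0.015$, which excludes $A_{10}$. For $D_{10}$, the bound $s_1>3/2$ gives $y_1\ge0.89$. With $z_1=0.89$, (7) gives $E(K)\ge0.991$, so $E(K)+\tau_k^2>1$.

Every case contradicts (3). Hence there is no flag Coxeter polytope of dimension $n\ge11$. ∎
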